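# Preparation time of a dissipative Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the many-body fidelity with which local singlet-to-triplet pumping prepares a Dicke state on a periodic hypercubic lattice of $N$ sites. Existing bounds leave the preparation time open between $\Delta^{-1}$ and $\Delta^{-1}\ln N$, where $\Delta$ is the dissipative gap. We prove that for $d\ge3$ the fidelity converges to a Jacobi theta function of $\Delta t$. For $d=2$ the same curve appears with the universal delay $1/(\pi\Delta)$. For $d=1$ the fidelity jumps from zero to one at the time $\ln N/(4\Delta)$. These laws hold at any fixed filling between zero and one, for every initial state without a condensate, and they also describe the worst case.

***Introduction.*** Engineered dissipation can steer a many-body system into an entangled state without control over its initial condition. A prototype is the local phase locking of lattice bosons, whose dark state is a Bose-Einstein condensate [1–3]. The time needed to reach this state is much harder to find than the state itself. The fidelity with the target is an $N$-point function, and the gap of a non-normal generator fixes only the last stage of its evolution.

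For hard-core bosons, Caspar, Hebenstreit, Mesterházy, and Wiese [4] showed that the equations for the two-point functions close (see also Ref. [5]). They found numerically that the slowest rate obeys $\Delta^{-1}\sim N^2$, $N\ln N$, and $N$ in $d=1$, $2$, and $3$ dimensions. A closely related protocol uses swap measurements and feedback [6,7]. For that protocol, Dörstel *et al.* [8] mapped the pair correlations onto an absorbed random walk, derived the three scaling laws, and identified $\Delta$ with the full Liouvillian gap. They also bounded the infidelity from both sides by a two-point function. The two bounds differ by a factor of order $N$, which places the preparation time between $\Delta^{-1}$ and $\Delta^{-1}\ln N$. Feldmeier *et al.* [9] obtained upper estimates with a similar logarithm from a phenomenological quasiparticle picture and from simulations.

In this paper, we derive the limiting form of the fidelity itself, for both protocols and in every dimension. The logarithm turns out to be absent for $d\ge2$. For $d=1$ it is present, with one quarter of the coefficient in the bound of Ref. [8]. The derivation rests on nonlinear operator inequalities, which reach beyond the closed equations for few-point functions.

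***Dissipative spin model and preparation time.*** We consider spins $s=1/2$ on a periodic lattice with $N=L^d$ sites. On a bond $e=\langle x,y\rangle$, the jump operator $L_e=\frac12(s_x^++s_y^+)(s_x^--s_y^-)=|\mathrm t\rangle\langle\mathrm s|$ converts the singlet into the triplet with zero magnetization. Let $P_{xy}=\frac14-\vec s_x\cdot\vec s_y$ be the singlet projector. In units of the jump rate,

$$
\dot\rho=\mathcal L\rho=\sum_e\big(\mathcal D[L_e]+(\alpha-1)\mathcal D[P_e]\big)\rho ,\tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $1\le\alpha\le2$. The model of Ref. [4] is $\alpha=1$. Swap measurements at unit rate, with $\sigma^3$ feedback after a singlet outcome, give $\alpha=2$.

The magnetization $S^3=M$ is conserved. We work in one sector with $N/2-|M|\ge\nu N$, for fixed $\nu>0$. Throughout, $L$ is large, and $c,c_1,\dots$ denote positive constants that depend only on $d$, $\nu$, and $\alpha$. The value of $c$ may change from line to line.

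Let $S$ be the total spin and $k=N/2-S$. The Dicke state $|D\rangle$ is the only state of the sector with $k=0$. With $\Pi=|D\rangle\langle D|$, the fidelity is $F(t)=\langle\Pi\rangle_t$. Since $\mathcal L^\dagger\Pi=\sum_eL_e^\dagger\Pi L_e\ge0$, it never decreases, and we define the mean preparation time by $\bar t=\int_0^\infty(1-F)\,dt$. The condensate fraction, normalized to its final value, is the expectation value of

$$
u=\frac{S(S+1)-M^2}{R^2}\in[0,1],\qquad R^2=\tfrac N2\big(\tfrac N2+1\big)-M^2 .
$$

We call a sequence of initial states *uncondensed* if $\langle u\rangle_0\to0$. Examples are all product states of up and down spins and their mixtures.

Two time scales enter. One is $\Delta^{-1}$, defined below Eq. (9). The other is

$$
t_0=\frac{\ln N}{2\lambda},\qquad \lambda=\alpha\sin^2\frac\pi L ,
$$

where $\lambda$ is the damping rate of the longest spin wave. We will show that every initial state obeys

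$$
1-F(t)\le c\,e^{-\Delta(t-t_1)},\qquad t_1=t_0+c\,(\ln\ln N)^2/\lambda ,\tag{2}
$$

and that for uncondensed initial states, as $L\to\infty$,

$$
d=1:\quad F(st_0)\to\begin{cases}0,&s<1,\\1,&s>1,\end{cases}\tag{3}
$$

$$
d=2:\quad F(\tau/\Delta)\to\vartheta(\tau-1/\pi),\tag{4}
$$

$$
d\ge3:\quad F(\tau/\Delta)\to\vartheta(\tau).\tag{5}
$$

Here

$$
\vartheta(\tau)=\sum_{j\in\mathbb Z}(-1)^je^{-j^2\tau}\quad(\tau>0),
$$

and $\vartheta=0$ for $\tau\le0$. For arbitrary initial states, the right-hand sides are lower bounds on $\liminf F$. Equations (3)–(5) therefore also give the worst-case fidelity. By averaging over sectors, they apply as well to the weight of the symmetric subspace for the infinite-temperature ensemble of Ref. [4].

***Total spin and two-point functions.*** With $C_e=|\mathrm t\rangle\langle\mathrm t|-|\mathrm s\rangle\langle\mathrm s|=s_x^+s_y^-+s_x^-s_y^+$, the adjoint of Eq. (1) is

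$$
\mathcal L^\dagger O=\alpha\,\mathcal SO+\sum_eP_e\otimes\operatorname{tr}_e(C_eO),\qquad
\mathcal SO=\sum_e\big(P_eOP_e-\tfrac12\{P_e,O\}\big).\tag{6}
$$

Because $1-2P_e$ is the swap, $\mathcal S$ exchanges the two sites of each bond at rate $1/4$. The partial trace vanishes unless $O$ acts on both sites of $e$. We write $H=\sum_eP_e$, which serves here only as an observable.

A function $f(S)$ is annihilated by $\mathcal S$. A singlet on $e$ leaves the spin of the other sites unchanged, while $|\mathrm t\rangle$ couples to it as a spin one. The Clebsch-Gordan coefficients give

$$
\mathcal L^\dagger f(S)=H\,\mathcal Bf(S),\qquad \mathcal Bf=\sum_\pm p_\pm\,[f(S\pm1)-f(S)],\tag{7}
$$

$$
p_+=\frac{(S+1)^2-M^2}{(S+1)(2S+1)}\ \ge\ p_-=\frac{S^2-M^2}{S(2S+1)},
$$

with $p_-=0$ at $S=0$. In particular, the operator

$$
K=\sum_{x<y}P_{xy}=\tfrac12k(N+1-k)=\tfrac12R^2(1-u)
$$

satisfies $\mathcal L^\dagger K=-H$. We will repeatedly use

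$$
\tfrac14Nk\le K\le\tfrac12Nk,\qquad \int_0^\infty\langle H\rangle_t\,dt\le N^2 .\tag{8}
$$

Next let $A[w]=\sum_{x<y}w(x-y)P_{xy}$, where $w$ has the symmetries of the lattice. Denote its values at the origin and at a neighboring site by $w_0$ and $w_1$. With the lattice Laplacian $\nabla^2$, Eq. (6) gives the closure of Refs. [4,8]:

$$
\mathcal SA[w]=A[\tfrac12\nabla^2w]+\tfrac12(w_1-w_0)H,\qquad
\mathcal L^\dagger A[w]=\alpha\,\mathcal SA[w]-w_1H\equiv A[\mathcal Kw].\tag{9}
$$

The value $w_0$ cancels. The symmetric matrix $\mathcal K$ generates a random walk on the sites $r\ne0$ that is absorbed at unit rate next to the origin. The dissipative gap $\Delta$ is the lowest eigenvalue of $-\mathcal K$. By the Perron-Frobenius theorem, its eigenfunction has the lattice symmetries. Since $e^{t\mathcal K}1\ge0$ and $\sum_r(e^{t\mathcal K}1)(r)\le Ne^{-\Delta t}$,

$$
e^{t\mathcal L^\dagger}K\le N^2e^{-\Delta t}.\tag{10}
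$$

For lattice momenta $q$, set $\lambda_q=\frac\alpha2\sum_i(1-\cos q_i)$. For $0\le\mu<2\lambda$, define

$$
g_\mu(r)=\frac1N\sum_{q\ne0}\frac{\cos q\cdot r}{2\lambda_q-\mu},\qquad G_\mu=g_\mu(0).
$$

The function $w=1-N\mu g_\mu$ solves $(\frac\alpha2\nabla^2+\mu)w=N\mu\,\delta_{r,0}$. For $A_\mu=A[w]$, Eq. (9) becomes

$$
\alpha\,\mathcal SA_\mu=-\mu A_\mu+\zeta H,\qquad \mathcal L^\dagger A_\mu=-\mu A_\mu+\sigma H,\tag{11}
$$

$$
\zeta=\frac{\mu}{2d}(N-1+N\mu G_\mu),\qquad \sigma=N\mu G_\mu-1-\Big(\frac2\alpha-1\Big)\zeta .
$$

Conversely, take a lattice-symmetric eigenfunction of $-\mathcal K$ with eigenvalue $\mu<2\lambda$, and extend it to the origin by $\alpha w_0+(2-\alpha)w_1=0$. It then solves the free equation at all $r\neq0$, so it is a multiple of $1-N\mu g_\mu$. Hence $\Delta$ is the smallest zero of $\sigma$.

For $d=1$, the eigenfunction is $\cos p(r-N/2)$ with $\Delta=\alpha(1-\cos p)$, and the boundary condition gives $\pi/N\le p\le\pi/(N-2)$. For $d\ge2$ and $\mu=O(1/NG_0)$, we have $\mu/\lambda\to0$ and thus $G_\mu/G_0\to1$. The zero therefore lies at $\Delta^{-1}\simeq N[G_0-(2-\alpha)/(2\alpha d)]$.

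The standard lattice sums are $\alpha G_0\simeq N/6$, $\ln N/2\pi$, and $I_d/d$ for $d=1$, $d=2$, and $d\ge3$, where $I_d=\int\frac{d^dq}{(2\pi)^d}[1-\frac1d\sum_i\cos q_i]^{-1}$. We recover the known scaling laws, with their prefactors:

$$
\Delta_{1d}^{-1}\simeq\frac{2N^2}{\alpha\pi^2},\qquad
\Delta_{2d}^{-1}\simeq\frac{N\ln N}{2\pi\alpha},\qquad
\Delta^{-1}_{d\ge3}\simeq\frac{I_d-1+\alpha/2}{\alpha d}\,N .\tag{12}
$$

In all cases $N\Delta G_0\le c$. Moreover, $\Delta t_1\simeq\Delta t_0\simeq\frac14\ln N$ for $d=1$, while $\Delta t_0$ and $\Delta t_1$ both tend to $1/\pi$ for $d=2$ and to $0$ for $d\ge3$.

We also need $A_\mu$ for $\mu\gg\Delta$. Its kernel $w$ then changes sign, but the operator remains positive. To see this, let $\vec S_q=\sum_xe^{iq\cdot x}\vec s_x$. The commutator $[S_q^+,S^-_{-q}]=2S^3$ gives

$$
\vec S_q\cdot\vec S_{-q}=S_q^3S^3_{-q}+\tfrac12\big(S^-_{-q}S^+_q+S^-_qS^+_{-q}\big)+S^3\ge S^3 .
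$$

The left-hand side is rotation invariant. Evaluating it on highest-weight states shows that $n_q=\frac12(\vec S_q\cdot\vec S_{-q}-S)\ge0$. For $q\neq0$ we have $n_q=A[-\cos q\cdot r]+k/2$, so that

$$
A_\mu=K-\tfrac12N\mu G_\mu k+\sum_{q\ne0}\frac{\mu\,n_q}{2\lambda_q-\mu},\qquad
\sum_{q\ne0}n_q=K+\tfrac12(N-1)k\le Nk .
$$

From now on let $\eta=1/2$ or $\eta=1/\ln N$, and let $0<\mu\le2\lambda(1-\eta)$. Then $\mu G_\mu\le\mu G_0/\eta\to0$, and for large $L$,

$$
\tfrac18Nk\le A_\mu\le Nk/\eta,\qquad \sigma\le N\mu G_0/\eta,\qquad \zeta\le N\mu .\tag{13}
$$

***Removal of the last excitations.*** The infidelity is $\langle W(t)\rangle_0$, where $W(t)=e^{t\mathcal L^\dagger}(1-\Pi)$. This operator decreases with $t$ and obeys $0\le W(t)\le1$ and $W(t)\le k$. We now combine the last two bounds to reduce the coefficient of $k$. Our claim is that, for $0<\theta\le1$,

$$
W(s)\le\theta k\quad\Longrightarrow\quad
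W(s+t)\le c\Big(\sqrt{\theta\mu G_0/\eta}+\frac1N+\frac{\theta}{\eta}e^{-\mu t}\Big)k .\tag{14}
$$

To prove it, we introduce

$$
X_t=1+\frac{8\theta}{N}e^{-\mu t}A_\mu,\qquad b=\big[\max(0,1-k/J)\big]^2,\qquad Y_t=b^2X_t^{-1},
$$

with an integer $1\le J\le\nu N/2$ to be chosen. All functions of $k$ commute with $X_t$ and with $H$.

A completely positive map $\Phi$ obeys $\Phi(bX^{-1}b)\ge\Phi(b)\Phi(X)^{-1}\Phi(b)$ whenever $X>0$, $\Phi(X)>0$, and $b=b^\dagger$ [10]. Differentiating this inequality for $\Phi=e^{\epsilon\mathcal L^\dagger}$ at $\epsilon=0$, and using Eq. (7), we find

$$
\mathcal L^\dagger Y_t\ge X_t^{-1}\big[b\,(\mathcal Bb)\{H,X_t\}-b^2\mathcal L^\dagger X_t\big]X_t^{-1}.
$$

The anticommutator is controlled by the exchange term. By Eqs. (6), (11), and (13),

$$
\{H,A_\mu\}=2\sum_eP_eA_\mu P_e-2\mathcal SA_\mu\ge-2N\mu H .
$$

Hence $\{H,X_t\}\ge(2-16\theta\mu)H\ge H$.

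Only $k\ge1$ matters below, since $H=0$ at $k=0$. Because $p_+\ge p_-$ and $b$ is decreasing and convex in $k$,

$$
\mathcal Bb\ge p_-\,[b(k-1)-2b(k)+b(k+1)]\ge0 .
$$

For $1\le k<J$, the bracket equals $2/J^2$ and $p_-\ge(S-|M|)/N\ge\nu/2$. For $k\ge J$, we have $b=0$. Thus $\mathcal Bb\ge\nu b/J^2$ for all $k\geq1$.

The term $-\mu A_\mu$ in Eq. (11) cancels against the time derivative of $Y_t$, which leaves

$$
(\mathcal L^\dagger-\partial_t)Y_t\ge b^2\Big(\frac\nu{J^2}-\frac{8\theta\mu G_0}{\eta}\Big)X_t^{-1}HX_t^{-1}.
$$

Let $J$ be the integer part of $\min\{\nu N/2,\sqrt{\nu\eta/(8\theta\mu G_0)}\}$, or $J=1$ if that integer is zero. The right-hand side is then nonnegative; for $J=1$ it vanishes because $bH=0$. Consequently $e^{(t-t')\mathcal L^\dagger}Y_{t'}$ decreases with $t'$, and

$$
e^{t\mathcal L^\dagger}(1-Y_0)\le1-Y_t\le\Big(\frac4J+\frac{8\theta}\eta e^{-\mu t}\Big)k .\tag{15}
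$$

It remains to compare $W(s)$ with $1-Y_0$. For any $O\ge0$, any projector $Q$ with complement $\bar Q$, and any state, the triangle inequality gives

$$
\langle O\rangle^{1/2}\le\langle QOQ\rangle^{1/2}+\langle\bar QO\bar Q\rangle^{1/2}.\tag{16}
$$

Take $Q$ to project on $\theta k\le1$. Since $X_0\ge1+\theta k$, we obtain

$$
W(s)\le2\min(1,\theta k)\le\frac{4\theta k}{1+\theta k}\le4(1-Y_0).
$$

Together with Eq. (15), this proves Eq. (14).

We iterate Eq. (14) in two stages. First take $\eta=1/\ln N$ and $\mu=2\lambda(1-\eta)$, and write $\theta=y\theta_*$ with $\theta_*=\mu G_0/\eta\ge1/N$. For $y\ge1$, a step of duration $\mu^{-1}\ln(\sqrt y/\eta)$ replaces $y$ by $c_1\sqrt y$, where we may take $c_1\geq1$. Starting from $y_0=1/\theta_*\le N$, we obtain $y_i=c_1^2(y_0/c_1^2)^{2^{-i}}$. After $O(\ln\ln N)$ steps, $y\le2c_1^2$. The durations add up to at most

$$
\mu^{-1}\big[\ln N+O\big((\ln\ln N)^2\big)\big]=t_0+O\big((\ln\ln N)^2/\lambda\big),
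$$

and at this point $\theta\le c\lambda G_0\ln N$.

Next take $\eta=1/2$ and $\mu=\min(\lambda,c_2\theta/G_0)$ with a small constant $c_2$. A step of duration $c/\mu$ now halves $\theta$, as long as $\theta\ge c/N$. There are $O(\ln\ln N)$ steps with $\mu=\lambda$, and we absorb their duration in $t_1$. The remaining durations form a geometric series, so a value $\theta\geq c/N$ is reached within a further time $cG_0/\theta$. Using $G_0\le c/(N\Delta)$, we conclude that

$$
W(t_1+s)\le c\Big(1+\frac1{\Delta s}\Big)\frac kN\qquad(s>0).\tag{17}
$$

At $s=1/\Delta$, the right-hand side is at most $cK/N^2$. Equation (10) then yields Eq. (2) for $t\ge t_1+1/\Delta$. At earlier times, Eq. (2) holds trivially after enlarging $c$.

***Dynamics of the condensate.*** Let $d\ge2$, so that $\varepsilon=\sqrt{\Delta/\lambda}\to0$. We determine all moments of $u$. The argument parallels the Wright-Fisher limit of the classical voter model [11,12] and uses the standard method of perturbed test functions [13]. In this section, constants may depend on the order $m$ of the moment.

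From Eq. (7), the increments of $u$ under $\mathcal B$ have first moment $2/R^2$ and second moment $4u/R^2+4/R^4$. Each increment is $O(1/N)$. With $f=u^{m-1}$, a Taylor expansion gives

$$
\mathcal L^\dagger u^m=\Big[\frac{2m^2}{R^2}f+O(N^{-3})\Big]H .\tag{18}
$$

To eliminate $H$, we use $\delta A=A_\Delta-K$, which satisfies $\mathcal L^\dagger\delta A=H-\Delta A_\Delta$. Parseval's identity gives $\sum_rg_\Delta(r)^2\le G_\Delta/\lambda$. By the Cauchy-Schwarz inequality, the kernel of $\delta A$ obeys $\sum_r|N\Delta g_\Delta(r)|\le cN\varepsilon$. Hence $\|\delta A\|\le cN^2\varepsilon$.

We compare $\mathcal L^\dagger(fP_{xy})$ with $f\mathcal L^\dagger P_{xy}$. The exchange terms agree, because $f$ is permutation invariant. For the second term of Eq. (6), note that $fP_{xy}=P_{xy}\otimes f(S')$, where $S'$ is the spin of the sites other than $x,y$. There are three cases:

1. For $e=\langle x,y\rangle$, both expressions give $-fP_e$.
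2. A bond disjoint from $x,y$ adds $P_eP_{xy}\mathcal Bf$, with $\mathcal Bf=O(N^{-2})$.
3. For $e=\langle y,z\rangle$ with $z\ne x$, let $S''$ be the spin of the sites other than $x,y,z$. Then $f(S')=f(S''+\frac12)+O(1/N)$ in norm. The leading term does not act on $z$ and drops out, so this bond adds $P_e\otimes O(1/N)$.

For a given bond, the pairs in cases 2 and 3 carry total weights $O(N^2\varepsilon)$ and $O(N\varepsilon)$, respectively. Therefore

$$
\frac d{dt}\langle f\,\delta A\rangle=\langle fH\rangle-\Delta\langle f(K+\delta A)\rangle+O(\varepsilon)\langle H\rangle .
$$

We insert this into Eq. (18), integrate, and use Eq. (8):

$$
\langle u^m\rangle_t=\langle u^m\rangle_0+m^2\Delta\int_0^t\langle u^{m-1}-u^m\rangle_s\,ds+O\big(\varepsilon(1+\Delta t)\big).\tag{19}
$$

Let $\phi_0=1$, and let $\phi_m(\tau)$ solve $\phi_m'=m^2(\phi_{m-1}-\phi_m)$ with $\phi_m(0)=0$. Induction on $m$ shows that

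$$
\liminf\,\langle u^m\rangle_{\tau/\Delta}\ge\phi_m(\tau),\tag{20}
$$

with convergence to $\phi_m(\tau)$ for uncondensed initial states.

The function $\phi_m$ is the distribution function of a sum of independent exponential times with rates $1,4,\dots,m^2$. As $m\to\infty$, it decreases to the distribution with Laplace transform $\prod_{j\ge1}(1+z/j^2)^{-1}=\pi\sqrt z/\sinh\pi\sqrt z$ and mean $\pi^2/6$. A partial fraction expansion identifies this distribution function as $\vartheta$ (see, e.g., Ref. [14]).

Equation (17) converts these macroscopic statements into a bound on the fidelity. Fix $\epsilon,\delta\in(0,1)$. Since $k/N\le1-u$, we have $W(t_1+\epsilon/\Delta)\le c(1-u)/\epsilon$. Applying Eq. (16) in the state $\rho(\tau/\Delta)$, with $Q$ projecting on $u>1-\delta$, gives

$$
\Big[1-F\Big(t_1+\frac{\epsilon+\tau}\Delta\Big)\Big]^{1/2}\le\Big(\frac{c\delta}\epsilon\Big)^{1/2}+\Big[\frac{1-\langle u^m\rangle_{\tau/\Delta}}{1-(1-\delta)^m}\Big]^{1/2}.
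$$

We take $L\to\infty$, $m\to\infty$, $\delta\to0$, and $\epsilon\to0$, in this order. As $F$ is monotone and $\vartheta$ is continuous, every initial state satisfies

$$
\liminf F(\tau/\Delta)\ge\vartheta\big(\tau-\lim\Delta t_1\big).\tag{21}
$$

On the other hand, $\Pi\le u^m$ for every $m$. For uncondensed states this gives $\limsup F(\tau/\Delta)\le\vartheta(\tau)$. Since $\Delta t_1\to0$ for $d\ge3$, Eq. (5) follows.

***Delay in one and two dimensions.*** For $d\le2$, it remains to show that the delay $t_0$ really occurs. We do so by bounding $\bar t$ from below for uncondensed states. The idea is that the jumps kick the longest transverse spin wave isotropically in the complex plane. As for planar Brownian motion, such noise cannot lower the mean logarithm of the amplitude. The amplitude must therefore fall from order $N$ to order $\sqrt N$ by damping alone.

To make this precise for noncommuting spins, we use an auxiliary measurement, which does not enter the dynamics. On each site, we choose $\sigma^1$ or $\sigma^2$ at random and record the outcome as $v=\pm2$ or $v=\pm2i$. The corresponding positive operators are $E(v)=\frac14+\frac18(\operatorname{Re}v\,\sigma^1+\operatorname{Im}v\,\sigma^2)$. To a function $U$ of the outcomes we assign the operator

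$$
\hat U=\sum_vU(v)\bigotimes_xE(v_x),
$$

and we write $\langle U\rangle$ for $\langle\hat U\rangle$. This assignment preserves inequalities, and $\hat v_x=2s_x^+$. Equation (6) becomes

$$
\mathcal L^\dagger\hat U=\alpha\,\widehat{\mathcal SU}+\sum_eP_e\otimes\widehat{\Lambda_eU},\qquad
\Lambda_eU=\frac18\sum_{\omega=2,2i}\ \sum_{a,a'=\pm1}aa'\,U\big|_{v_x=a\omega,\,v_y=a'\omega},\tag{22}
$$

where $\mathcal S$ now exchanges outcomes. From here on, $\nabla_x$ is the gradient with respect to $v_x\in\mathbb R^2$. For smooth $U$, Taylor's theorem gives $\Lambda_eU=2\nabla_x\cdot\nabla_yU$ at $v_x=v_y=0$, up to a constant times the largest third derivative on $|v_x|,|v_y|\le2$.

We consider the variables

$$
T=\sum_xe^{2\pi ix_1/L}v_x,\qquad \kappa=R-\frac1{4R}\Big|\sum_xv_x\Big|^2 .
$$

They obey $\alpha\mathcal ST=-\lambda T$, $\mathcal S\kappa=0$, $\nabla_x^2\kappa=-1/R$, and $\xi^2\equiv|\nabla_x\kappa|^2=1-\kappa/R\le c$.

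In the expansion of $|\sum_xv_x|^{2m}$, a fraction $O(1/N)$ of the terms has a repeated site. Since $S^+S^-=R^2u+M$, every state of the sector satisfies

$$
\langle(1-\kappa/R)^m\rangle=\langle u^m\rangle+O(1/N).\tag{23}
$$

In the Dicke state this gives $\langle\kappa^2\rangle_D\le cN$. Permutation symmetry gives $\langle|T|^2\rangle_D=4N(1-\langle s_x^+s_y^-\rangle_D)\le4N$.

Fix a small $\beta>0$, and set

$$
\ell^2=N^{1+\beta},\qquad V=\ell^2+|T|^2+\beta\kappa^2,\qquad h=(\ell^2+\kappa^2)^{-1}.
$$

Constants $c$ are independent of $\beta$, and $1/V\le h/\beta$. For $\beta\xi^2\le1/2$, direct differentiation yields

$$
\begin{aligned}
V^2\nabla_x^2\ln V&\ge V\big(4-2\beta|\kappa|/R\big)-4\big(|T|+\beta\xi|\kappa|\big)^2\\
&\ge2\beta|\kappa|\big(|\kappa|-4\xi|T|\big)-2\beta|\kappa|V/R .
\end{aligned}
$$

The first term in the last line is negative only if $|\kappa|<4\xi|T|$. In that case it is at least $-c\beta V$, and $1/V\le ch$. For the second term we use $2\beta|\kappa|/(RV)\le2\sqrt h/R\le\beta h+1/(\beta R^2)$. Hence

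$$
\nabla_x^2\ln V\ge-c\beta h-1/(\beta R^2).
$$

The second and third derivatives of $\ln V$ with respect to $T$ and $\sum_xv_x$ are $O(V^{-1})$ and $O(V^{-3/2})$. The phases in $T$ differ by $O(1/L)$ across a bond, and $V$ and $h$ change by factors $1+o(1)$ when $v_x,v_y$ are varied. Replacing $\Lambda_e\ln V$ by $2\nabla_x^2\ln V$ thus costs only $o(1)\,h$.

We compensate the term $-c\beta h$ with the function $\psi(\kappa)$ defined by $\psi''=h$ and $\psi(0)=\psi'(\infty)=0$. It satisfies

$$
-c\ln N\le\psi\le\pi|\kappa|/\ell\qquad(\kappa\le R).
$$

Since $\psi'<0$, we have $\nabla_x\cdot\nabla_y\psi\ge h\xi^2\ge h/2-2/R^2$. Its third derivatives are $o(1)\,h$. For a suitable constant $c_3$, the function $U=\ln V+c_3\beta\psi$ therefore obeys

$$
\Lambda_eU\ge-\frac{c}{\beta N^2},\qquad
\alpha\,\mathcal SU=-2\lambda\frac{|T|^2}V+O(\lambda N^{-\beta}).\tag{24}
$$

The second relation holds because each of the $dN$ exchanges alters $T$ by $O(1/L)$ and leaves $\kappa$ unchanged.

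We integrate Eq. (22) up to $t_f=t_1+\Delta^{-1}\ln N$, for which $\lambda t_f=O(\ln^2N)$. Initially, $\kappa\ge R/2$ with probability $1-o(1)$, by Eq. (23). Thus $\langle U\rangle_0\ge(2-c\beta)\ln N$.

At the final time, Eq. (2) gives $1-F\le c/N$, and Eq. (16) with $Q=\Pi$ gives $\langle|T|^2+\kappa^2\rangle\le cN$. By concavity of the logarithm, $\langle U\rangle_{t_f}\le(1+\beta)\ln N+c$.

By Eq. (8), the error terms in Eq. (24) contribute $O(1/\beta)$ in total. We arrive at

$$
\int_0^{t_f}\big\langle|T|^2/V\big\rangle\,dt\ge(1-c\beta)\,t_0 .
$$

The function $Z=(|T|^2+\beta\kappa^2)/V$ lies in $[0,1]$ and has $\langle Z\rangle_D\le cN^{-\beta}$. Equation (16) implies $\langle Z\rangle_t\le1-F(t)+cN^{-\beta/2}$. Therefore

$$
\bar t\ge(1-c\beta)\,t_0+\int_0^{t_f}\big\langle\beta\kappa^2/V\big\rangle\,dt .\tag{25}
$$

For $d=1$, we drop the integral and let $\beta\to0$, which gives $\bar t\ge(1-o(1))t_0$. For $s<1$, monotonicity and Eq. (2) give

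$$
\bar t\le st_0+[1-F(st_0)](t_1-st_0)+c/\Delta .
$$

Since $t_1/t_0\to1$ and $\Delta t_0\to\infty$, the two bounds force $F(st_0)\to0$. The case $s>1$ follows directly from Eq. (2). This proves Eq. (3).

For $d=2$, the integral in Eq. (25) supplies the time spent building the condensate. Equation (22) gives

$$
\frac d{dt}\langle|T|^2\rangle\le-2\lambda\langle|T|^2\rangle+c\lambda N+8\langle H\rangle .
$$

For fixed $\tau_*$, it follows that $\Delta\int_0^{\tau_*/\Delta}\langle|T|^2\rangle\,dt\le c(N^2\Delta/\lambda+N\tau_*)=o(N^2)$. Restricting to outcomes with $\kappa\ge\delta R$ and using Markov's inequality, we also have

$$
\Big\langle\frac{\beta\kappa^2}V\Big\rangle\ge1-\frac{\langle(1-\kappa/R)^m\rangle}{(1-\delta)^m}-\frac{\ell^2+\langle|T|^2\rangle}{\beta\delta^2R^2}.
$$

We integrate this up to $\tau_*/\Delta$ and insert Eqs. (20) and (23). Taking $L\to\infty$, $\delta\to0$, $m\to\infty$, $\tau_*\to\infty$, and $\beta\to0$ in Eq. (25), we obtain

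$$
\liminf\Delta\bar t\ge\frac1\pi+\int_0^\infty(1-\vartheta)\,d\tau=\frac1\pi+\frac{\pi^2}6 .
$$

This is exactly the integral of the upper bound $1-\vartheta(\tau-1/\pi)$ on the infidelity from Eq. (21). Suppose that $F(\tau/\Delta)$ exceeded $\vartheta(\tau-1/\pi)$ by a fixed amount at some $\tau$, along a subsequence. By monotonicity, an excess would persist on an interval. Since Eq. (2) provides the integrable majorant $ce^{-\tau}$, the limit superior of $\Delta\bar t$ along this subsequence would then be strictly smaller than $1/\pi+\pi^2/6$. This contradiction proves Eq. (4).

***Conclusions.*** We have determined the asymptotic fidelity of dissipative Bose-Einstein condensation in every dimension. For the model of Ref. [4], Eqs. (2)–(5) and (12) give the mean preparation times from an uncondensed state:

$$
\bar t_{1d}\simeq\frac{N^2\ln N}{2\pi^2},\qquad
\bar t_{2d}\simeq\Big(\frac\pi{12}+\frac1{2\pi^2}\Big)N\ln N,\qquad
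\bar t_{d\ge3}\simeq\frac{\pi^2(2I_d-1)}{12d}\,N .
$$

They are independent of the filling. The trace distance to the Dicke state lies between $1-F$ and $\sqrt{1-F}$. The mixing time is therefore of order $\Delta^{-1}$ for $d\ge2$, and it has a sharp cutoff at $t_0$ for $d=1$.

The results separate two processes: the condensate forms on the scale $\Delta^{-1}$, and the remaining spin waves decay in the time $t_0$. The first dominates for $d\ge3$, the second dominates for $d=1$, and for $d=2$ they add. The time $t_0$ is also the cutoff time of the classical exclusion process on a ring [15]. Here, however, it appears even for the maximally mixed state of a sector, whose occupation probabilities are stationary from the start.

We have not determined the width or the shape of the transition in one dimension. The dilute limit and the effect of a competing Hamiltonian also remain open.
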